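\documentclass[letterpaper, 12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bone}{\mathbf 1}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\DeclareMathOperator{\Leb}{Leb}
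\DeclareMathOperator{\Mat}{Mat}

\title[Duffin--Schaeffer for linear forms: a short proof]{A short proof
  of the Duffin--Schaeffer conjecture for systems of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 11J83, 11J13, 11K60}
\keywords{Duffin--Schaeffer conjecture, linear forms, Vitali covering
  lemma, Borel--Cantelli lemma}

\begin{document}

\frenchspacing

\begin{abstract}
  We give a short proof of the Duffin--Schaeffer conjecture for systems
  of $m$ linear forms in $n$ variables, a theorem of Ram\'irez. The
  passage from $n=1$ to arbitrary $n$ is made with one elementary
  covering inequality and the Borel--Cantelli lemma for pairwise
  independent events. It requires no overlap estimates, no
  quasi-independence on average, and no zero-one law or density
  argument. A second short argument passes from $m=1$ to arbitrary $m$
  and allows each form its own rate of approximation. The only
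  arithmetic input needed for the whole theorem is therefore the
  statement of the one-dimensional theorem of Koukoulopoulos and
  Maynard.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Results}

We give a new proof of the following theorem of
Ram\'irez~\cite[2022]{RamirezDS}, which settled a conjecture of
Beresnevich, Bernik, Dodson, and Velani~\cite[2009]{BBDV}.

\begin{theorem}\label{thm:main}
  Let $m,n\geq 1$ and let $\psi:\ZZ^n\to\RR_{\geq 0}$ be arbitrary. The
  set of $\x\in\Mat_{n\times m}(\RR)$ for which the system
  \begin{equation}\label{eq:system}
    \abs{\q\x-\p}<\psi(\q), \qquad \gcd(p_j,\q)=1 \quad (j=1,\dots,m)
  \end{equation}
  has infinitely many solutions $(\p,\q)\in\ZZ^m\times\ZZ^n$ has full
  Lebesgue measure if the series
  \begin{equation}\label{eq:series}
    \sum_{\q\in\ZZ^n\setminus\set{0}}
    \parens*{\frac{\varphi(\gcd(\q))\psi(\q)}{\gcd(\q)}}^m
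  \end{equation}
  diverges, and measure zero if it converges.
\end{theorem}

\begin{remark*}
  The vectors $\p$ and $\q$ are rows, and the gcd of a vector is that
  of its entries. We write $\abs{\cdot}$ for the maximum norm and
  $\varphi$ for Euler's function.
\end{remark*}

Like the earlier proofs, ours starts from the known case $n=1$, due to
Koukoulopoulos and Maynard for $m=1$ and to Pollington and Vaughan for
$m>1$. We use only its statement, and we prove everything else that is
needed beyond basic measure theory.

As a supplement, we show that the Pollington--Vaughan theorem can be
dropped from the list of inputs. The case $m=1$ of
Theorem~\ref{thm:main} implies all the others, and even the following
weighted version.

\begin{theorem}\label{thm:weighted}
  Let $m,n\geq 1$ and $\psi_1,\dots,\psi_m:\ZZ^n\to\RR_{\geq 0}$. For
  $\q\neq 0$, put
  \begin{equation*}
    a_j(\q)=\min\set*{1,\frac{\varphi(\gcd(\q))\psi_j(\q)}{\gcd(\q)}}.
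  \end{equation*}
  The set of $\x\in\Mat_{n\times m}(\RR)$, with columns
  $\x_1,\dots,\x_m$, for which the system
  \begin{equation*}
    \abs{\q\x_j-p_j}<\psi_j(\q), \qquad \gcd(p_j,\q)=1 \qquad (j=1,\dots,m)
  \end{equation*}
  has infinitely many solutions $(\p,\q)\in\ZZ^m\times\ZZ^n$ has full
  measure if $\sum_{\q\neq 0}a_1(\q)\cdots a_m(\q)$ diverges, and
  measure zero if it converges.
\end{theorem}

\subsection{Context}

Khintchine's theorem~\cite[1926]{Khintchine} and its extension to linear
forms by Groshev~\cite[1938]{Groshev} determine the measure of the set
of $\psi$-approximable points when $\psi$ is monotonic. Duffin and
Schaeffer~\cite[1941]{DS} showed that Khintchine's criterion fails on
the line for general $\psi$, and proposed the case $m=n=1$ of
Theorem~\ref{thm:main} in its place. Pollington and
Vaughan~\cite[1990]{PV} settled the cases $n=1$, $m>1$ thirty years
before Koukoulopoulos and Maynard~\cite[2020]{KM} settled the original
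problem.

\subsection{Approximation of systems of linear forms}

We know of two earlier routes to the cases $n>1$, both due to Ram\'irez.
\begin{itemize}
\item The proof in~\cite[2022]{RamirezDS} bounds the pairwise overlaps
  of the approximation sets on average. It imports the overlap estimates
  from inside the proofs in~\cite{KM,PV}, thins the reduced fractions to
  well-separated subsets, and treats large values of $\psi$ separately.
  This gives positive measure, and the zero-one law of Beresnevich and
  Velani~\cite{BVzeroone} gives full measure.
\item The bootstrap theorems of~\cite[2024]{RamirezBoot} take only the
  statement for $n=1$ as input, provided that the numerators are shown
  to be suitably well spread. They recover quasi-independence on average
  from a converse to the divergence Borel--Cantelli lemma~\cite{BVBC}
  and transfer it to linear forms by an overlap computation. Full
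  measure then comes from a zero-one law, or from local estimates and a
  density argument.
\end{itemize}
From~\cite{RamirezDS} we borrow the decomposition of $\ZZ^n$ into rays
and the auxiliary function $\Psi$ in~\eqref{eq:Psi}.
From~\cite{RamirezBoot} we borrow the use of the case $n=1$ as a black
box, and the observation that either one ray carries a divergent series
or finitely many rays can be discarded. Both papers use the independence
of different directions (Lemma~\ref{lem:ind}), which is classical;
see~\cite{Sprindzuk}.

Also close to our argument is work of Li~\cite[2014]{Li} in the setting
$n=1$. He showed that the Duffin--Schaeffer conjecture is equivalent to
a uniform lower bound for the measure of the \emph{union} of the
approximation sets, and he used Vitali's covering lemma in treating the
higher-dimensional analogue. A bound of that kind could replace
Lemma~\ref{lem:merge} below. Our lemma lets us work directly from the
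qualitative theorem, without first making it uniform.

\subsection{Idea of the proof}

The earlier proofs attach an event to each vector $\q$, and most of
their work goes into the correlations between parallel vectors. We
attach one event to each \emph{ray}: that~\eqref{eq:system} has at least
one solution with $\q$ on that ray. Events belonging to non-parallel
rays are exactly independent, so full measure follows as soon as their
probabilities have a divergent sum.

Each of these probabilities is the measure of a union of balls in the
torus $\TT^m$. The radii depend on the ray, but the centers do not. We
merge all the balls with a given center into a single ball whose volume
is the sum of their volumes. Vitali's selection argument shows that the
union of the merged balls has measure at most $3^m$ times the sum of the
probabilities (Lemma~\ref{lem:merge}). By the case $n=1$, however, the
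merged balls cover almost all of $\TT^m$. Unless a single ray already
carries a divergent series, this remains true after finitely many rays
are discarded. Every tail of the sum of the probabilities is then at
least $3^{-m}$, and the sum diverges.

\subsection{Contents of the paper}

Section~\ref{sec:notation} restates the problem on the torus, and
Section~\ref{sec:ingredients} records two known results. The two lemmas
of Section~\ref{sec:lemmas} lead to the proof of Theorem~\ref{thm:main}
in Section~\ref{sec:proof}. Section~\ref{sec:weighted}, on which that
proof does not depend, treats Theorem~\ref{thm:weighted}.

\section{Notation, conventions, and initial reductions}
\label{sec:notation}

Let $\TT=\RR/\ZZ$, and write $\Leb$ for the Lebesgue probability measure
on a torus of any dimension. We give $\TT^m$ the metric induced by the
maximum norm. The open ball $B(\bc,r)$ then has measure
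$\min\set{2r,1}^m$, and it is empty if $r=0$. For $d\in\NN$ and
$\eps\geq 0$, define
\begin{equation*}
  F_d=\set*{\p/d\in\TT^m : \p\in\ZZ^m,\ \gcd(p_j,d)=1 \textrm{ for all } j},
  \qquad
  A(d,\eps)=\bigcup_{\bc\in F_d}B\parens*{\bc,\frac{\eps}{d}}.
\end{equation*}
Since $F_d$ has $\varphi(d)^m$ elements,
\begin{equation}\label{eq:upper}
  \Leb(A(d,\eps))\leq\parens*{\frac{2\varphi(d)\eps}{d}}^m.
\end{equation}

Each nonzero $\q\in\ZZ^n$ can be written uniquely as $\q=d\bv$ with
$d\in\NN$ and $\bv$ primitive, meaning $\gcd(\bv)=1$. Then $d=\gcd(\q)$
and $\gcd(p_j,\q)=\gcd(p_j,d)$. Dividing the inequality
in~\eqref{eq:system} by $d$, we see that
\begin{equation}\label{eq:translate}
  (\p,d\bv) \textrm{ solves~\eqref{eq:system} for some } \p
  \quad\iff\quad
  \bv\x\in A(d,\psi(d\bv)),
\end{equation}
where $\bv\x$ is read modulo $\ZZ^m$. This condition depends only on the
entries of $\x$ modulo $1$, so we regard $\x$ as a point of $\TT^{nm}$.
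For given $\x$ and $\q$, only finitely many $\p$ can
satisfy~\eqref{eq:system}. Hence~\eqref{eq:system} has infinitely many
solutions if and only if $\bv\x\in A(d,\psi(d\bv))$ for infinitely many
pairs $(d,\bv)$.

\section{Essential ingredients}
\label{sec:ingredients}

Our arithmetic input is the divergence half of the case $n=1$.

\begin{proposition}[Koukoulopoulos--Maynard, Pollington--Vaughan]\label{prop:KMPV}
  If $\Psi:\NN\to\RR_{\geq 0}$ satisfies
  $\sum_{d}\parens{\varphi(d)\Psi(d)/d}^m=\infty$, then almost every
  point of $\TT^m$ lies in $A(d,\Psi(d))$ for infinitely many $d$.
\end{proposition}

\begin{proof}
  See~\cite[Theorem~1]{KM} for $m=1$ and~\cite{PV} for $m>1$. A version
  stated with non-strict inequalities gives this one when applied to
  $\Psi/2$. The cases $m>1$ are also deduced from the case $m=1$ in
  Section~\ref{sec:weighted}.
\end{proof}

We also need the second Borel--Cantelli lemma in the form given by
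Erd\H{o}s and R\'enyi~\cite{ER}. We recall the standard proof.

\begin{proposition}\label{prop:BC}
  Let $G_1,G_2,\dots$ be pairwise independent events in a probability
  space $(X,\mu)$, with $\sum_k\mu(G_k)=\infty$. Then almost every point
  lies in infinitely many of them.
\end{proposition}

\begin{proof}
  The sum $\sum_{k\leq K}\bone_{G_k}$ has mean
  $M_K=\sum_{k\leq K}\mu(G_k)$ and variance at most $M_K$. Fix $L$. By
  Chebyshev's inequality, the set of points lying in at most $L$ of the
  events has measure at most $M_K/(M_K-L)^2$ whenever $M_K>L$. Letting
  $K\to\infty$ shows that this set is null.
\end{proof}

\section{Lemmas}
\label{sec:lemmas}

\begin{lemma}\label{lem:ind}
  Let $\x$ be uniformly distributed in $\TT^{nm}$. If $\bv\in\ZZ^n$ is
  nonzero, then $\bv\x$ is uniformly distributed in $\TT^m$. If
  $\bv,\bw\in\ZZ^n$ are linearly independent, then $\bv\x$ and $\bw\x$
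  are independent.
\end{lemma}

\begin{proof}
  The maps $\x\mapsto\bv\x$ and $\x\mapsto(\bv\x,\bw\x)$ are surjective
  over $\RR$, so they induce continuous homomorphisms of $\TT^{nm}$ onto
  $\TT^m$ and $\TT^m\times\TT^m$, respectively. In each case the image
  of $\Leb$ is a translation-invariant probability measure, hence is
  Lebesgue measure.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:merge}
  Let $I$ and $V$ be countable sets. For $i\in I$ and $v\in V$, let
  $\bc_i\in\TT^m$ and $r_{i,v}\geq 0$, and put
  \begin{equation*}
    E_v=\bigcup_{i\in I}B(\bc_i,r_{i,v}),
    \qquad
    R_i=\parens*{\sum_{v\in V}r_{i,v}^m}^{1/m}.
  \end{equation*}
  If $\sum_{v}\Leb(E_v)<1$, then $R_i<1/2$ for every $i$, and
  \begin{equation*}
    \Leb\parens*{\bigcup_{i\in I}B(\bc_i,R_i)}\leq 3^m\sum_{v\in V}\Leb(E_v).
  \end{equation*}
\end{lemma}

\begin{proof}
  The ball $B(\bc_i,r_{i,v})$ has measure at most $\Leb(E_v)<1$, so its
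  measure equals $(2r_{i,v})^m$. Summing over $v$ gives $(2R_i)^m<1$.

  By continuity of measure, it is enough to bound the union over a
  finite set $I_0\subset I$. Go through the balls $B(\bc_i,R_i)$,
  $i\in I_0$, in order of non-increasing radius, and keep a ball if it
  is disjoint from all those kept before it. Let $J$ index the balls
  that are kept. A rejected ball meets some $B(\bc_j,R_j)$, $j\in J$, of
  at least the same radius, and so lies in $B(\bc_j,3R_j)$. Therefore,
  \begin{equation*}
    \Leb\parens*{\bigcup_{i\in I_0}B(\bc_i,R_i)}
    \leq 3^m\sum_{j\in J}(2R_j)^m
    = 3^m\sum_{v\in V}\sum_{j\in J}(2r_{j,v})^m.
  \end{equation*}
  For each fixed $v$, the balls $B(\bc_j,r_{j,v})$, $j\in J$, lie in
  $E_v$, and they are disjoint because $r_{j,v}\leq R_j$. The inner sum
  is thus at most $\Leb(E_v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

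For each primitive $\bv\in\ZZ^n$, let
\begin{equation*}
  S_\bv=\sum_{d=1}^\infty\parens*{\frac{\varphi(d)\psi(d\bv)}{d}}^m
  \qquad\textrm{and}\qquad
  E_\bv=\bigcup_{d=1}^\infty A(d,\psi(d\bv))\subset\TT^m.
\end{equation*}
The series~\eqref{eq:series} equals $\sum_\bv S_\bv$. By
Lemma~\ref{lem:ind} and~\eqref{eq:upper}, the measures of the events
in~\eqref{eq:translate} add up to at most $2^m\sum_\bv S_\bv$, so the
first Borel--Cantelli lemma settles the case of convergence.

Now let~\eqref{eq:series} diverge. If $S_\bv=\infty$ for some $\bv$,
then by Proposition~\ref{prop:KMPV} and Lemma~\ref{lem:ind}, almost
every $\x$ satisfies $\bv\x\in A(d,\psi(d\bv))$ for infinitely many $d$,
and we are done. So assume that every $S_\bv$ is finite. Split the
primitive vectors into two classes according to the sign of the first
nonzero entry, and let $V$ be a class with
$\sum_{\bv\in V}S_\bv=\infty$. We claim that
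\begin{equation}\label{eq:claim}
  \sum_{\bv\in V}\Leb(E_\bv)=\infty.
\end{equation}

Suppose not. Removing finitely many vectors from $V$, we obtain a set
$V'$ with
\begin{equation*}
  \sum_{\bv\in V'}\Leb(E_\bv)<3^{-m}
  \qquad\textrm{and}\qquad
  \sum_{\bv\in V'}S_\bv=\infty.
\end{equation*}
Define
\begin{equation}\label{eq:Psi}
  \Psi(d)=\parens*{\sum_{\bv\in V'}\psi(d\bv)^m}^{1/m}.
\end{equation}
Apply Lemma~\ref{lem:merge} to the indices $i=(d,\bc)$, where $d\in\NN$
and $\bc\in F_d$, with centers $\bc_i=\bc$ and radii
$r_{i,\bv}=\psi(d\bv)/d$ for $\bv\in V'$. Here $R_i=\Psi(d)/d$, so the
lemma shows that $\Psi$ is finite and that
\begin{equation*}
  \Leb\parens*{\bigcup_{d=1}^\infty A(d,\Psi(d))}
  \leq 3^m\sum_{\bv\in V'}\Leb(E_\bv)<1.
\end{equation*}
This contradicts Proposition~\ref{prop:KMPV}, because
\begin{equation*}
  \sum_{d=1}^\infty\parens*{\frac{\varphi(d)\Psi(d)}{d}}^m
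  =\sum_{\bv\in V'}S_\bv=\infty.
\end{equation*}
Hence~\eqref{eq:claim} holds.

Any two distinct vectors in $V$ are linearly independent. By
Lemma~\ref{lem:ind}, the events $\set{\x:\bv\x\in E_\bv}$, $\bv\in V$,
are pairwise independent and have measures $\Leb(E_\bv)$.
By~\eqref{eq:claim} and Proposition~\ref{prop:BC}, almost every $\x$
belongs to infinitely many of them. For such $\x$ there are infinitely
many pairs $(d,\bv)$ with $\bv\x\in A(d,\psi(d\bv))$, as required.\qed

\section{Proof of Theorem~\ref{thm:weighted}}
\label{sec:weighted}

In this section we use Theorem~\ref{thm:main} only for $m=1$. We apply
it to one column at a time, with the preceding columns held fixed.
Fr\"uhwirth and Hauke~\cite{FH} apply the Koukoulopoulos--Maynard
theorem on fibers in a similar way, for the multiplicative problem.
Their argument involves correlation estimates, whereas here it suffices
to restrict the approximating function to a random set.

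All sums below are over nonzero $\q\in\ZZ^n$. Let $D_j(\q)$ be the set
of columns $\y\in\TT^n$ such that $\abs{\q\y-p}<\psi_j(\q)$ for some
integer $p$ with $\gcd(p,\q)=1$. We must find the measure of the set of
$\x$ lying in infinitely many of the products
$D_1(\q)\times\dots\times D_m(\q)$. By~\eqref{eq:upper},
\eqref{eq:translate}, and Lemma~\ref{lem:ind}, we have
$\Leb(D_j(\q))\leq 2a_j(\q)$, so the case of convergence again follows
from the first Borel--Cantelli lemma.

For the case of divergence, we first show that for every $j$ and all
weights $w(\q)\in[0,1]$,
\begin{equation}\label{eq:replace}
  \sum_\q w(\q)a_j(\q)=\infty
  \quad\implies\quad
  \sum_\q w(\q)\bone_{D_j(\q)}(\y)=\infty
  \quad\textrm{for almost every }\y\in\TT^n.
\end{equation}
Form a random set $Q$ by including each $\q$ independently with
probability $w(\q)$. Since $1-e^{-a}\geq a/2$ for $0\leq a\leq 1$, we
have
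\begin{equation*}
  \EE\exp\parens[\Big]{-\sum_{\q\in Q}a_j(\q)}
  =\prod_\q\parens*{1-w(\q)\parens[\big]{1-e^{-a_j(\q)}}}
  \leq\exp\parens[\Big]{-\frac12\sum_\q w(\q)a_j(\q)}=0.
\end{equation*}
Thus $\sum_{\q\in Q}a_j(\q)=\infty$ almost surely. For each such $Q$,
Theorem~\ref{thm:main} with $m=1$ and $\psi=\psi_j\bone_Q$ shows that
almost every $\y$ lies in $D_j(\q)$ for infinitely many $\q\in Q$. The
pairs $(Q,\y)$ with this property form a measurable set, namely the
limsup of the rectangles $\set{Q:\q\in Q}\times D_j(\q)$. By Fubini's
theorem, for almost every $\y$ the random set $Q$ almost surely contains
infinitely many elements of $\set{\q:\y\in D_j(\q)}$. By the first
Borel--Cantelli lemma, the probabilities $w(\q)$ must have a divergent
sum over this set. This proves~\eqref{eq:replace}.

Now suppose that $\sum_\q a_1(\q)\cdots a_m(\q)=\infty$. We show by
induction on $k=0,1,\dots,m$ that
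\begin{equation}\label{eq:induction}
  \sum_\q\,\prod_{j\leq k}\bone_{D_j(\q)}(\x_j)\prod_{j>k}a_j(\q)=\infty
\end{equation}
for almost every $(\x_1,\dots,\x_k)$. The case $k=0$ is the hypothesis.
Let $k\geq 1$, and fix $(\x_1,\dots,\x_{k-1})$ for
which~\eqref{eq:induction} holds with $k-1$ in place of $k$.
Applying~\eqref{eq:replace} to the $k$th column, with
\begin{equation*}
  w(\q)=\prod_{j<k}\bone_{D_j(\q)}(\x_j)\prod_{j>k}a_j(\q),
\end{equation*}
gives~\eqref{eq:induction} for almost every $\x_k$, and Fubini's theorem
completes the step. For $k=m$, \eqref{eq:induction} says that $\x$ lies
in $D_1(\q)\times\dots\times D_m(\q)$ for infinitely many $\q$.\qed

\begin{remark*}
  Truncating the terms of a nonnegative series at $1$ does not affect
  whether it diverges. Hence Theorem~\ref{thm:weighted} with
  $\psi_1=\dots=\psi_m=\psi$ is Theorem~\ref{thm:main}. Reading
  Section~\ref{sec:proof} with $m=1$ and then this section, one obtains
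  Theorem~\ref{thm:main} for all $m$ and $n$, including the
  Pollington--Vaughan theorem, from~\cite[Theorem~1]{KM} alone.
\end{remark*}

\end{document}
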